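\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sl}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Compact $p$-adic analytic CSA-groups and CA-groups]{The classification of compact $p$-adic analytic CSA-groups and CA-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the non-abelian compact $p$-adic analytic groups with abelian malnormal centralizers are exactly the open subgroups of $\PGL_1(D)$ without elements of order $\ell$, where $D$ is a $p$-adic division algebra of prime degree $\ell$. We also characterize all infinite compact $p$-adic analytic groups with abelian centralizers. Finally we determine the possible orders of $G/O_p(G)$ in the first class. For orders not coprime to $p+1$, the answer remains the same for profinite groups which need not be analytic.
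\end{abstract}

\maketitle

\section{Introduction}

A group is a \emph{CA-group} if the centralizer of each non-trivial element is abelian. It is a \emph{CSA-group} if each of these centralizers $C$ is also malnormal, i.e., $C\cap C^h=1$ for $h\notin C$. The finite CA-groups are known through the work of Weisner, Suzuki, and Brauer--Suzuki--Wall. The study of the infinite profinite ones was begun by Shumyatsky, Zalesskii and Zapata \cite{ShZZ}. They showed that such a group is virtually abelian or virtually pro-$p$, and in their introduction they proposed the problem of describing the analytic pro-$p$ CA-groups.

Mendon\c ca, Weigel and Zapata \cite[Th.~1.1]{MWZ} found profinite CSA-groups which are neither abelian nor pro-$p$. These are the groups $\Sl_1(D)$, where $D$ is a central division algebra of prime degree $\ell$ over $\Q_p$, with $p$ odd and $\ell\nmid p-1$. More generally, they proved that $\Sl_1(D)$ is CSA when the centre of $D$ is a $p$-adic field without non-trivial $\ell$-th roots of unity \cite[Th.~2.10]{MWZ}. Our first result replaces this family of examples by a classification. For a central simple algebra $A$ over a field $K$ we write $\PGL_1(A)=A^\times/K^\times$.

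\begin{theorem}\label{t:CSA}
A non-abelian compact $p$-adic analytic group is CSA if, and only if, it is isomorphic to an open subgroup of $\PGL_1(D)$ with no element of order $\ell$, where $D$ is a central division algebra of prime degree $\ell$ over a finite extension $K$ of $\Q_p$.
\end{theorem}

There is no restriction on $p$, $\ell$ or $K$. If $K$ has no non-trivial $\ell$-th root of unity, then neither has $D$, and $\Sl_1(D)$ embeds in $\PGL_1(D)$ as an open subgroup. This recovers the examples above.

The CA Lie algebras over $p$-adic fields were described in \cite[Th.~1.2]{MWZ}, building on work of Klep and Moravec \cite{KM}. That description decides which analytic groups are \emph{virtually} CA. Starting from it, we decide which are CA. We say that $Q$ acts \emph{fixed-point freely} on $M$ if no non-trivial element of $Q$ fixes a non-trivial element of $M$, and we write $C_k$ for the cyclic group of order $k$.

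\begin{theorem}\label{t:CA}
An infinite compact $p$-adic analytic group $G$ is CA if, and only if, either
\begin{itemize}
\item[(a)] $G$ is isomorphic to a compact open subgroup of $\PGL_1(A)$ containing no copy of $C_\ell\times C_\ell$, where $K$ is a finite extension of $\Q_p$, and $A$ is a central division $K$-algebra of prime degree $\ell$, or $A=\mathrm{M}_2(K)$ and $\ell=2$;
\end{itemize}
or $G$ has an infinite closed abelian normal subgroup $M$ on which $Q=G/M$ acts fixed-point freely, and one of the following holds:
\begin{itemize}
\item[(b)] $Q\simeq C_k\times\Z_p^m$ with $k\geq1$, $m\geq0$, or $Q$ is one of the groups in Theorem~\ref{t:CSA};
\item[(c)] $Q$ is a non-abelian pro-$p$ group with open centre and exactly one subgroup of order $p$, or $p=2$ and $Q\simeq\Sl_2(3)\times\Z_2^m$ with $m\geq0$; and in either case the extension splits over no non-abelian open subgroup of $Q$.
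\end{itemize}
Moreover, every compact $p$-adic analytic group $Q$ as in \textup{(c)} occurs.
\end{theorem}

As in the description of the Lie algebras, the fixed-point free module $M$ is a parameter, which we do not enumerate. For finite $Q$, case (c) contains the $2$-Bieberbach groups of \cite[Cor.~1.8, 1.9]{MWZ}. For infinite $Q$ it gives CA-groups of derived length $3$ for every $p$: take for $Q$ a non-abelian central extension of $\Z_p^2$ by $C_p$.

Now let $G$ be any non-abelian profinite CSA-group. By \cite[Th.~B]{ShZZ} there is a prime $p$ such that $G/O_p(G)$ is finite cyclic, of order $n$ coprime to $p(p-1)$. Here $O_p(G)$ is the largest normal pro-$p$ subgroup. It is natural to ask which $n$ occur. Call an integer $n>1$ \emph{$p$-admissible} if there are a power $q>1$ of $p$ and a prime $\ell$ such that
\[ n\mid q^\ell-1\qquad\text{and}\qquad\gcd(n,q-1)=1. \]

\begin{theorem}\label{t:orders}
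Let $p$ be a prime and let $n$ denote an integer $>1$.
\begin{itemize}
\item[(a)] There is a non-abelian compact $p$-adic analytic CSA-group $G$ with $G/O_p(G)\simeq C_n$ if, and only if, $n$ is $p$-admissible.
\item[(b)] Suppose that $\gcd(n,p+1)>1$ or that $n$ is a prime power. Then there is a non-abelian profinite CSA-group $G$ with $G/O_p(G)\simeq C_n$ if, and only if, $n$ is $p$-admissible.
\item[(c)] For infinitely many $n$ coprime to $p(p-1)$ there is no non-abelian profinite CSA-group $G$ with $G/O_p(G)\simeq C_n$.
\end{itemize}
\end{theorem}

Thus the necessary condition of \cite{ShZZ} is sufficient for no prime $p$. For example, $G/O_2(G)$ is never $C_{15}$ or $C_{21}$. Parts (b) and (c) assume neither linearity nor finite generation, and the main case of (b) is proved by counting commuting pairs in finite quotients. We have not been able to decide whether (b) holds for all $n$.

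Throughout, subgroups are closed and homomorphisms are continuous.

\section{Groups with simple Lie algebra}

Throughout this section $K$ is a finite extension of $\Q_p$, $D$ is a central division $K$-algebra of prime degree $\ell$, and $A$ is either $D$ or $\mathrm{M}_2(K)$, with $\ell=2$ in the second case. The centralizer of any $a\in A\smallsetminus K$ is the commutative algebra $K[a]$, of dimension $\ell$. We write $\mf{sl}_1(A)$ for the Lie algebra of elements of reduced trace zero.

\subsection{The adjoint action}
Let $G$ be a compact $p$-adic analytic group with Lie algebra $L=L(G)$, and let $U$ be an open normal uniform subgroup. The map $\log\colon U\to L$ is a bijection onto a full $\Z_p$-lattice, and it transforms conjugation by $g\in G$ into $\Ad(g)$. Two elements of $U$ commute exactly when their logarithms do (see \cite[Ch.~8--9]{DDMS}). In particular, a non-zero abelian subalgebra $\mf a$ of $L$ gives a non-trivial abelian subgroup $\log^{-1}(\mf a)$. We write $L^g$ for the fixed space of $\Ad(g)$.

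If $G$ is CA, then centralizers of non-zero elements of $L$ are abelian. Hence \cite[Th.~1.2]{MWZ} gives the following.

\begin{fact}\label{f:Lie}
Let $G$ be infinite and CA. Then either $L\simeq\mf{sl}_1(A)$ for some $A$ as above, or $L=\mf c\ltimes V$, where $V\neq0$ is an abelian ideal, $\mf c$ is abelian \textup(possibly zero\textup) or of the form $\mf{sl}_1(D)$, and every non-zero element of $\mf c$ acts invertibly on $V$.
\end{fact}

In the second case $V$ is the largest nilpotent ideal of $L$, so it is $\Ad(G)$-invariant.

\begin{lemma}\label{l:fix}
Let $G$ be CA and $1\neq g\in G$. Then $L^g$ is abelian, and $L^h=L^g$ for every non-trivial $h\in C_G(g)$.
\end{lemma}

\begin{proof}
One has $\log^{-1}(L^g)=C_U(g)$ and $C_G(h)=C_G(g)$.
\end{proof}

For torsion-free pro-$p$ groups of dimension $3$, the embedding in the next result was used in \cite{GK}.

\begin{prop}\label{p:embed}
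If $G$ is CA and $L=\mf{sl}_1(A)$, then $\Ad$ is an isomorphism of $G$ onto an open subgroup of $\PGL_1(A)\leq\Aut(L)$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:fix}, $\Ad$ is injective. Every $K$-automorphism of $L$ is the restriction of a $K$-automorphism of $A$ or of the negative of a $K$-anti-automorphism, and for $\ell=2$ automorphisms suffice \cite[Ch.~X]{Jac}. For odd $\ell$ there are no $K$-anti-automorphisms, since the Brauer class of $D$ has order $\ell$. So $\Aut_K(L)=\PGL_1(A)$.

Let $g\in G$. The centroid of the $\Q_p$-algebra $L$ is $K$, so $\Ad(g)$ is semilinear with respect to an automorphism $\tau$ of $K$. Suppose that $\tau$ has order $m>1$. If $g^m=1$, then $L^g$ spans $L$ over $K$ by Galois descent, which is impossible because $L^g$ is abelian. If $g^m\neq1$, then $\Ad(g^m)$ is conjugation by some $a\in A^\times\smallsetminus K$. Hence $L^g=L^{g^m}=K[a]\cap L$ is a non-zero $K$-subspace, and this forces $\tau=1$.

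Thus $\Ad(G)\leq\PGL_1(A)$. The two groups have the same dimension, so $\Ad(G)$ is open.
\end{proof}

\subsection{Open subgroups of $\PGL_1(A)$}
We write $\bar a$ for the image of $a\in A^\times$ in $\PGL_1(A)$. The following criterion may be compared with the one for $\mathrm{PSL}_2$ of a field in \cite{FGRS}.

\begin{prop}\label{p:CAsimple}
A compact open subgroup $G$ of $\PGL_1(A)$ is CA if, and only if, it contains no copy of $C_\ell\times C_\ell$.
\end{prop}

\begin{proof}
Suppose that $G$ is CA and contains $B\simeq C_\ell\times C_\ell$. No irreducible representation of $B$ is faithful, so $L$ is the sum of the spaces $L^b$ with $1\neq b\in B$. By Lemma~\ref{l:fix} these spaces coincide and are abelian, a contradiction.

Conversely, suppose that $C_G(\bar a)$ is non-abelian for some $1\neq\bar a\in G$. Then it contains an element $\bar b$ with $b\notin K[a]$. So $bab^{-1}=\zeta a$ with $1\neq\zeta\in K$, and reduced norms give $\zeta^\ell=1$. Both $a^\ell$ and $b^\ell$ commute with the non-commuting elements $a$ and $b$, so they lie in $K$. The group $\langle\bar a,\bar b\rangle$ is not cyclic, because $ab\neq ba$. Hence it is $C_\ell\times C_\ell$.
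\end{proof}

\begin{lemma}\label{l:Weyl}
Let $h\in D^\times$. Then $\bar h$ has order $\ell$ if, and only if, $h$ normalizes a maximal subfield of $D$ without centralizing it. In this case $\Ad(\bar h)$ stabilizes a non-zero abelian subalgebra of $\mf{sl}_1(D)$ in which it fixes only $0$.
\end{lemma}

\begin{proof}
If $h$ induces a non-trivial automorphism of a maximal subfield $E$, then this automorphism has order $\ell$ and fixed field $K$. So $h^\ell$ commutes with $E$ and with $h$, whence $h^\ell\in K$. The subalgebra $E\cap\mf{sl}_1(D)$ has the stated property.

Conversely, let $h\notin K$ and $a=h^\ell\in K$. As $K[h]$ has degree $\ell$, the polynomial $t^\ell-a$ is irreducible, so $a\notin K^{\times\ell}$. Choose an open subgroup of index $\ell$ in $K^\times$ which does not contain $a$. By local class field theory \cite[Ch.~XIII--XIV]{Serre}, it is the norm group of a cyclic extension $E|K$ of degree $\ell$.

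Since $a$ is not a norm, the cyclic algebra $(E|K,\tau,a)$ is non-split for each generator $\tau$ of $\mathrm{Gal}(E|K)$. As $\tau$ varies, its class runs through all $\ell-1$ elements of order $\ell$ in $\mathrm{Br}(K)\simeq\Q/\Z$. So $D$ is one of these algebras. It therefore contains $E$ and an element $h'$ which induces $\tau$ on $E$ and satisfies $h'^\ell=a$. By the Skolem--Noether theorem, $h$ is conjugate to $h'$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:CSA}}
We need two well-known properties of CSA-groups.

\begin{fact}\label{f:CSA}
In a CSA-group, an element which normalizes a non-trivial abelian subgroup centralizes it. Every finite CSA-group is abelian.
\end{fact}

\begin{proof}
The first claim follows from the malnormality of the centralizer of the subgroup. In a finite non-abelian CSA-group $G$, distinct maximal abelian subgroups meet trivially. The conjugates of one of them, $C$, contain $|G|-|G:C|$ non-trivial elements. This number is less than $|G|-1$, so there are at least two conjugacy classes. It is also at least $|G|/2$, so there is no room for two.
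\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CSA}]
Let $G$ be non-abelian and CSA. By Fact~\ref{f:CSA}, $G$ is infinite, and an element of $G$ which stabilizes an abelian subalgebra of $L$ fixes it pointwise.

This excludes the second case of Fact~\ref{f:Lie}, in which $\log^{-1}(V)$ would be central and $G$ abelian. It also excludes $L=\mf{sl}_2(K)$, where the exponential of a small non-zero diagonal matrix acts non-trivially on the strictly upper triangular matrices. So $L=\mf{sl}_1(D)$, and $G$ is an open subgroup of $\PGL_1(D)$ by Proposition~\ref{p:embed}. By Lemma~\ref{l:Weyl} it has no element of order $\ell$.

For the converse we argue as in \cite[Th.~2.10]{MWZ}. Let $G\leq\PGL_1(D)$ have no element of order $\ell$. Let $1\neq\bar a\in G$, and put $E=K[a]$ and $C=G\cap(E^\times/K^\times)$. Suppose that $\bar h\in G$ and $C\cap C^{\bar h}\neq1$. Then $E\cap E^h\neq K$, so $E^h=E$. By Lemma~\ref{l:Weyl}, $h$ centralizes $E$, i.e., $\bar h\in C$. So the abelian group $C$ is malnormal, and in particular $C=C_G(\bar a)$.
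\end{proof}

\section{Extensions with abelian kernel}

In \S\ref{ss:quot} and \S\ref{ss:centre}, $G$ is a compact $p$-adic analytic CA-group whose Lie algebra $L=\mf c\ltimes V$ is as in the second case of Fact~\ref{f:Lie}. Put
\[ M=C_G(\log^{-1}(V)),\qquad Q=G/M. \]
By the CA property, $M$ is an infinite abelian normal subgroup, and it is the centralizer of each of its non-trivial elements. Its Lie algebra is an abelian ideal containing $V$, hence equals $V$. Thus $L(Q)=L/V$, and $Q$ acts fixed-point freely on $M$ and on $V$.

\subsection{The quotient group}\label{ss:quot}
The group $Q$ need not be CA, but it is covered by open CA-subgroups.

\begin{lemma}\label{l:cover}
Suppose that $L\neq V$. Then every element of $Q$ lies in an open CA-subgroup of $Q$.
\end{lemma}

\begin{proof}
We have $H^0(L/V,V)=0$, and also $H^1(L/V,V)=0$. For simple $L/V$ the latter is Whitehead's lemma. For abelian $L/V$, a cocycle $f$ satisfies $f(a)=a\cdot z^{-1}f(z)$, where $z$ is any fixed non-zero element of $L/V$, viewed as an invertible operator on $V$. Therefore the subalgebras complementing $V$ in $L$ form an affine space over $V$. An element $g\in G$ acts on this space by an affine map with linear part $\Ad(g)|_V$.

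Let $g\in G\smallsetminus M$. Then $V^g=0$, so $g$ stabilizes some complement $\mf c'$. Let $H$ be the stabilizer of $\mf c'$ in $G$. As $L(H)\supseteq\mf c'$, the group $HM$ is open. An element $m\in H\cap M$ acts trivially on $V$ and on $\mf c'\simeq L/V$, so $L^m=L$. Since $L$ is non-abelian, $m=1$ by Lemma~\ref{l:fix}. Thus $HM/M\simeq H$ is an open CA-subgroup containing $gM$.
\end{proof}

\begin{lemma}\label{l:weights}
Let $h\in Q$ have prime order $r$, and let $\mf t$ be a non-zero abelian subalgebra of $L(Q)$ stabilized by $h$. Then $\mf t^h\neq0$.
\end{lemma}

\begin{proof}
The element $h$ permutes the generalized weight spaces of $\mf t$ in $V\otimes\overline{\Q}_p$. Zero is not a weight, by Fact~\ref{f:Lie}. If $\mf t^h=0$, then $h$ fixes no non-zero linear form on $\mf t$, so $\langle h\rangle$ permutes these spaces freely. For $v\neq0$ in one of them, $v+hv+\dots+h^{r-1}v$ is a non-zero fixed vector. This contradicts $V^h=0$.
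\end{proof}

\begin{prop}\label{p:quot}
If $L(Q)=\mf{sl}_1(D)$, then $Q$ is one of the groups in Theorem~\ref{t:CSA}. If $L(Q)$ is abelian, then the centre of $Q$ is open.
\end{prop}

\begin{proof}
Let $L(Q)=\mf{sl}_1(D)$. By Lemma~\ref{l:cover} and Proposition~\ref{p:embed}, $\Ad$ maps every non-trivial element of $Q$ to a non-trivial element of $\PGL_1(D)$. So $Q$ embeds as an open subgroup. By Lemmas~\ref{l:Weyl} and~\ref{l:weights} it has no element of order $\ell$.

Let $\mf t=L(Q)$ be abelian; we may assume that $\mf t\neq0$. It suffices to show that $Q$ acts trivially on $\mf t$. Suppose that $\mf t^h\neq\mf t$, and apply Lemma~\ref{l:fix} in an open CA-subgroup $H$ containing $h$. It shows that $h$ commutes with no non-trivial element of the kernel of $\Ad|_H$. This kernel is open, so $\mf t^h=0$ and $h$ has finite order. By the same lemma, a power of $h$ of prime order also has fixed space $0$. This contradicts Lemma~\ref{l:weights}.
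\end{proof}

\subsection{Quotients with open centre}\label{ss:centre}

\begin{prop}\label{p:centre}
If the centre of $Q$ is open, then either $Q\simeq C_k\times\Z_p^m$ or Theorem~\ref{t:CA}\textup{(c)} holds.
\end{prop}

\begin{proof}
By Schur's theorem $[Q,Q]$ is finite. So the elements of finite order form a finite normal subgroup $T$, and $Q/T\simeq\Z_p^m$. The preimage of $T$ in $G$ is an infinite virtually abelian profinite CA-group with maximal open normal abelian subgroup $M$. By \cite[Th.~E]{ShZZ}, the quotient of such a group by that subgroup is cyclic, generalized quaternion, or $\Sl_2(3)$. This applies to $T$. In particular, if $Q$ is abelian, then $Q\simeq C_k\times\Z_p^m$. Assume from now on that $Q$ is non-abelian.

Every non-trivial subgroup of $Q$ has non-trivial centre. Indeed, an infinite subgroup meets $Z(Q)$ non-trivially, and a finite one lies in $T$, for whose subgroups the claim is clear. A CA-group with non-trivial centre is abelian. Hence
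\begin{equation}\label{eq:split}
\text{every subgroup $H\leq G$ with $H\cap M=1$ is abelian.}
\end{equation}
This gives the non-splitting condition in (c).

Let $R\leq T$ have prime order $r\neq p$. It acts fixed-point freely on the finite Sylow $r$-subgroup of $M$, which is therefore trivial. So a Sylow $r$-subgroup $\tilde R$ of the preimage of $R$ has order $r$. By the Frattini argument $N_G(\tilde R)$ maps onto $N_Q(R)$, and $N_G(\tilde R)\cap M=C_M(R)=1$. By \eqref{eq:split}, $N_Q(R)$ is abelian.

In particular no such $R$ is characteristic in $T$. So either $T$ is a non-trivial cyclic $p$-group, or $p=2$ and $T$ is generalized quaternion or $\Sl_2(3)$. Unless $T\simeq\Sl_2(3)$, it follows that $Q$ is pro-$p$ with exactly one subgroup of order $p$.

Finally let $T\simeq\Sl_2(3)$, and let $R\leq T$ have order $3$. Then $Q=TN_Q(R)$. The image of $R$ in $\Aut(T)\simeq S_4$ is its own centralizer, and $N_Q(R)$ is abelian. So $N_Q(R)\leq RC_Q(T)$ and $Q=TC_Q(T)$. The group $C_Q(T)\leq N_Q(R)$ is abelian with torsion subgroup $Z(T)$, hence equals $Z(T)\times\Z_2^m$. Therefore $Q=T\times\Z_2^m$.
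\end{proof}

\subsection{Construction of non-split extensions}\label{ss:constr}
Now let $Q$ be any compact $p$-adic analytic group as in Theorem~\ref{t:CA}(c). It has a unique subgroup $\langle s\rangle$ of order $p$, which is central. Since $[Q,Q]$ is a finite $p$-group, every non-abelian subgroup of $Q$ contains $s$.

\begin{prop}\label{p:exist}
There is an extension of $Q$ by a non-zero $\Z_p$-lattice, with fixed-point free action, which splits over no non-abelian subgroup of $Q$.
\end{prop}

\begin{proof}
Choose an open central subgroup $Z=\langle s\rangle\times\Z_p^m$, taking $Z=Z(Q)$ if $Q=\Sl_2(3)\times\Z_2^m$. Let $\zeta$ be a primitive $p$-th root of unity, and let $\cO$ be the ring of integers of an unramified extension of $\Q_p(\zeta)$ of degree at least $m$. Put $\pi=\zeta-1$ and $\kappa=\cO/\pi\cO$, the residue field. There is an injective homomorphism $\omega\colon Z\to1+\pi\cO$ with $\omega(s)=\zeta$. We shall find an $\cO$-lattice $X$ with a $Q$-action such that
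\begin{itemize}
\item[(i)] $Z$ acts through $\omega$, and $Q$ acts fixed-point freely;
\item[(ii)] some $1$-cocycle $f\colon Q/Z\to X/\pi X$ is a coboundary on no non-cyclic subgroup of $Q/Z$.
\end{itemize}

Granting this, put
\[ G=\{(v,g)\in X\rtimes Q\mid v+\pi X=f(gZ)\}. \]
This is an extension of $Q$ by $\pi X$. A splitting over a non-abelian subgroup $H$ is a cocycle $d\colon H\to X$ lifting $f$. We have $s\in H$ and $d(s)=\pi v$ for some $v\in X$. The equation $d(gs)=d(sg)$ reads $d(g)+\pi gv=\pi v+\zeta d(g)$, so $d(g)=gv-v$. Thus $f$ is a coboundary on the non-cyclic group $HZ/Z$, contrary to (ii). It remains to construct $X$.

\noindent
{\bf Case 1:} $Q$ is pro-$p$. Every non-trivial element has a non-trivial power in $Z$, so the second half of (i) follows from the first. Let $\bar H=H/Z$ be a non-cyclic subgroup of $Q/Z$, and let $Y$ be the $H$-lattice induced from $\omega$. Then $Y/\pi Y\simeq\kappa[\bar H]$. Let $J\subseteq Y$ be the preimage of the augmentation ideal $I$. There is an exact sequence of $\kappa[\bar H]$-modules
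\[ 0\longrightarrow\kappa\longrightarrow J/\pi J\longrightarrow I\longrightarrow0. \]
As $\dim H^0(\bar H,I)=1$ and $\dim H^1(\bar H,\kappa)\geq2$, we get $H^1(\bar H,J/\pi J)\neq0$.

Let $X_H$ be the $Q$-lattice coinduced from $J$. The Shapiro isomorphism
\[ H^1(Q/Z,X_H/\pi X_H)\longrightarrow H^1(\bar H,J/\pi J) \]
factors through restriction to $\bar H$. So some class on the left has non-zero restriction to $\bar H$. Take $X=\bigoplus_HX_H$, and let $f$ represent the sum of these classes.

\noindent
{\bf Case 2:} $Q=\Sl_2(3)\times\Z_2^m$, so that $Q/Z\simeq A_4$. Let $\Lambda$ be the maximal order of the quaternion division algebra over $\Q_2$, with maximal ideal $\mf P$. The group $\Sl_2(3)$ of Hurwitz units acts fixed-point freely on $\Lambda$ by left multiplication. Put $X=\cO\otimes\Lambda$, with $\Z_2^m$ acting through $\omega$. Then (i) holds, since every element outside $\Sl_2(3)$ has a non-trivial power in $Z$.

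Both $\Lambda/\mf P$ and $\mf P/2\Lambda$ are isomorphic to the simple $2$-dimensional $\F_2[A_4]$-module $W$. Let $V_4$ be the Sylow $2$-subgroup of $A_4$. We have $H^0(A_4,W)=0$ and $H^1(A_4,W)=\Hom_{C_3}(V_4,W)\neq0$. Hence $H^1(A_4,\Lambda/2\Lambda)\neq0$, and so $H^1(A_4,X/2X)\neq0$. Restriction to $V_4$ is injective, and every non-cyclic subgroup of $A_4$ contains $V_4$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{t:CA}}
\begin{proof}[Proof of Theorem~\ref{t:CA}]
Let $G$ be infinite and CA. In the first case of Fact~\ref{f:Lie}, Propositions~\ref{p:embed} and~\ref{p:CAsimple} give (a). In the second, Propositions~\ref{p:quot} and~\ref{p:centre} give (b) or (c).

Conversely, the groups in (a) are CA by Proposition~\ref{p:CAsimple}. In (b) and (c), the centralizer of a non-trivial element of $M$ is $M$. For $g\notin M$ we have $C_G(g)\cap M=1$, so $C_G(g)$ embeds in $C_Q(gM)$. This settles (b), where $Q$ is CA.

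In (c), suppose that $C_G(g)$ is non-abelian, with $g\notin M$. It then has a central element $t$ which maps to the element $s$ of \S\ref{ss:constr}. So $C_G(t)$ is non-abelian and meets $M$ trivially. The endomorphism $m\mapsto[m,t]$ of $M$ is injective, so its image is open. Hence the coset $tM$ is a union of finitely many $M$-conjugacy classes. They are permuted by $G$, and the stabilizer of the class of $t$ is $C_G(t)M$. The extension therefore splits over the non-abelian open subgroup $C_G(t)M/M$, a contradiction.

The last assertion follows from Proposition~\ref{p:exist}.
\end{proof}

\section{The cyclic quotient of a profinite CSA-group}

In \S\ref{ss:coprime}--\S\ref{ss:Higman}, $G$ is a non-abelian profinite CSA-group, $P=O_p(G)$, and $G/P\simeq C_n$ with $n>1$.

\subsection{The coprime action}\label{ss:coprime}
By Fact~\ref{f:CSA}, $P$ is infinite, so $p$ is the prime occurring in \cite[Th.~B]{ShZZ}. Thus $n$ is coprime to $p(p-1)$, and in particular odd. By the Schur--Zassenhaus theorem, $G=P\rtimes\langle x\rangle$ with $x$ of order $n$. Since $G$ is CA, the group $X=P$ satisfies
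\begin{equation}\label{eq:fix}
\text{$C_X(x)$ is abelian, and $C_X(y)=C_X(x)$ for $1\neq y\in\langle x\rangle$.}
\end{equation}
Under a coprime action, fixed points in a quotient lift to fixed points \cite[Lemma~2.1]{ShZZ}. So \eqref{eq:fix} passes to $x$-invariant subgroups and quotients. In particular, an irreducible $\F_p\langle x\rangle$-module which is a section of a group satisfying \eqref{eq:fix} is trivial or faithful. On a faithful irreducible module the eigenvalues of $x$ are the powers $\xi^{p^i}$ of a primitive $n$-th root of unity $\xi$.

As $G$ is non-abelian, $C_P(x)\neq P$, and so $C_P(x)\Phi(P)\neq P$. We may therefore fix an open normal subgroup $N$ of $G$ such that $C_P(x)\leq N<P$ and $P/N$ is an irreducible $\F_p\langle x\rangle$-module. This module is faithful.

\subsection{Counting commuting pairs}
The goal of this subsection is the following result.

\begin{prop}\label{p:pairs}
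If $\gcd(n,p+1)>1$, then $n$ divides $p^f+1$ for some $f\geq1$.
\end{prop}

Suppose that this is false. Then no two eigenvalues $\xi^{p^i}$, $\xi^{p^j}$ have product $1$. Hence
\begin{equation}\label{eq:dual}
\begin{gathered}
\text{a faithful irreducible $\F_p\langle x\rangle$-module carries}\\
\text{no non-zero $x$-invariant bilinear form.}
\end{gathered}
\end{equation}
Let $r$ be a prime dividing $n$ and $p+1$, and let $y\in\langle x\rangle$ have order $r$. We shall produce an abelian subgroup which $y$ normalizes but does not centralize.

Choose an irreducible $\langle y\rangle$-submodule $Y$ of $P/N$. As $r$ is odd and $p\equiv-1\pmod r$, the module $Y$ has dimension $2$ and $y$ has determinant $1$ on it. Let $F$ be the free pro-$p$ group on $u,v$, and identify $F/\Phi(F)$ with $Y$. The map $\Aut(F)\to\mathrm{GL}(Y)$ is onto with pro-$p$ kernel, so $y|_Y$ lifts to an automorphism $\sigma$ of $F$ of order $r$.

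Since $\Z_p^\times$ has no element of order $r$, $\sigma$ acts trivially on $\gamma_2(F)/\gamma_3(F)\simeq\Z_p$. So there is a $\sigma$-fixed element
\[ c\in[u,v]\gamma_3(F). \]
A quotient of $F$ in which $c$ is trivial has $\gamma_2=\gamma_3$, and hence is abelian.

For a finite $p$-group $X$ on which $\langle y\rangle$ acts, put
\[ \cH(X)=\{\varphi\in\Hom(F,X)\mid\varphi\circ\sigma=y\circ\varphi\}. \]
Let $B$ be an invariant normal subgroup of $X$. An element of $\cH(X/B)$ has $|B|^2$ lifts to $\Hom(F,X)$. They are permuted by $\varphi\mapsto y\circ\varphi\circ\sigma^{-1}$, which has a fixed point because $r\nmid|B|$. Thus $\cH(X)\to\cH(X/B)$ is surjective. If $B$ is central, every fibre has exactly $|\cH(B)|$ elements.

The induction in the next proof is modelled on Kirillov's reduction for representations of nilpotent groups \cite{Kir}.

\begin{lemma}\label{l:positive}
Let $X$ be a finite $p$-group with an action of $\langle x\rangle$ satisfying \eqref{eq:fix}, and put $C=C_X(x)$. Let $R\geq C$ be an invariant normal subgroup such that $R=X$ or $X/R$ is an irreducible $\F_p\langle x\rangle$-module. Then for every character $\lambda\colon C\to\mathbb C^\times$ the sum
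\[ S(X,R,\lambda)=\sum_{\varphi\in\cH(X),\ \varphi(F)\not\leq R}\lambda(\varphi(c)) \]
is a non-negative real number.
\end{lemma}

\begin{proof}
The sum is defined because $\varphi(c)\in C_X(y)=C$. We use induction on $|X|$. The claim is clear if $R=X$ or if $X$ is abelian, so assume that neither holds. Put $Z=Z(X)\cap R$.

Suppose that $Z$ has an invariant subgroup $B\neq1$ with $\lambda(B\cap C)=1$. Then $\lambda$ induces a character $\bar\lambda$ of $CB/B=C_{X/B}(x)$, and
\[ S(X,R,\lambda)=|\cH(B)|\cdot S(X/B,R/B,\bar\lambda)\geq0. \]
So we may assume that there is no such $B$. Since $Z=C_Z(x)\times[Z,x]$, it follows that $Z\leq C$ and that $\lambda$ is faithful on $Z$.

If $Z=R$, then $(g,h)\mapsto\lambda([g,h])$ is a non-zero invariant bilinear form on the faithful irreducible module $X/R$, contrary to \eqref{eq:dual}. Hence $Z<R$. Let $W/Z$ be a minimal non-trivial invariant subgroup of $Z(X/Z)\cap R/Z$; it is an irreducible $\F_p\langle x\rangle$-module. Put $X_0=C_X(W)$. Then
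\[ \beta\colon X/X_0\times W/Z\longrightarrow\mu_p,\qquad\beta(g,w)=\lambda([g,w]), \]
is a perfect $x$-invariant pairing with values in the $p$-th roots of unity.

If $x$ acted trivially on $W/Z$, it would act trivially on $X/X_0$ as well. We would get $W\leq C$ and $X=CX_0$, so that $W$ would be central, which it is not. Thus $W/Z$ and $X/X_0$ are faithful irreducible modules. In particular $C\leq X_0<X$. By \eqref{eq:dual}, $\beta$ is trivial on $W\times W$, so $W$ is abelian and $W\leq X_0\cap R$.

Divide $\cH(X)$ into the fibres of the map $\cH(X)\to\cH(X/W)$. Each of the conditions $\varphi(F)\leq R$ and $\varphi(F)\leq X_0$ depends only on the fibre of $\varphi$. We claim that $\lambda(\psi(c))$ sums to zero over the fibre of any $\varphi$ with $\varphi(F)\not\leq X_0$.

Let $\psi$ lie in this fibre, say $\psi(u)=w_1\varphi(u)$ and $\psi(v)=w_2\varphi(v)$ with $w_1,w_2\in W$. As $W$ lies in the second centre of $X$, the maps $\psi$ and $\varphi$ agree on $\gamma_3(F)$. As $W$ is also abelian, expanding $\psi([u,v])$ gives
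\begin{equation}\label{eq:expand}
\psi(c)=[w_1,\varphi(v)]\,[\varphi(u),w_2]\,\varphi(c).
\end{equation}
Modulo $Z$ we have $\psi=z\cdot\varphi$ with $z\in\cH(W/Z)$, and each $z\in\cH(W/Z)$ arises from exactly $|\cH(Z)|$ elements $\psi$.

Consider the perfect pairing of $\Hom(F,X/X_0)$ with $\Hom(F,W/Z)$ given by
\[ \langle\alpha,z\rangle=\beta(\alpha(u),z(v))\,\beta(\alpha(v),z(u))^{-1}. \]
It is unchanged when $\alpha,z$ are replaced by $y\circ\alpha\circ\sigma^{-1}$, $y\circ z\circ\sigma^{-1}$, because $\beta$ is $y$-invariant and $\sigma$ has determinant $1$ on $F/\Phi(F)$. Since $r\neq p$, it restricts to a perfect pairing of the fixed spaces $\cH(X/X_0)$ and $\cH(W/Z)$. The image $\bar\varphi$ of $\varphi$ in $\cH(X/X_0)$ is non-trivial. So \eqref{eq:expand} yields
\[ \sum_\psi\lambda(\psi(c))=|\cH(Z)|\,\lambda(\varphi(c))\sum_{z\in\cH(W/Z)}\langle\bar\varphi,z\rangle=0, \]
as claimed.

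It follows that $S(X,R,\lambda)=S(X_0,R\cap X_0,\lambda)$. The group $X_0/(R\cap X_0)$ is a submodule of $X/R$, so the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pairs}]
Let $O\leq N$ be an open normal subgroup of $G$. Put $X=P/O$, $R=N/O$ and $C=C_X(x)$, and let
\[ \Omega_O=\{\varphi\in\cH(X)\mid\varphi(c)=1,\ \varphi(F)\not\leq R\}. \]
As $C$ is abelian, orthogonality of characters and Lemma~\ref{l:positive} give
\[ |C|\cdot|\Omega_O|=\sum_\lambda S(X,R,\lambda)\geq S(X,R,1). \]
The last number is positive, since the projection $F\to Y\leq P/N$ lifts to $\cH(X)$.

The sets $\Omega_O$ thus form an inverse system of non-empty finite sets. A point of the limit is a homomorphism $\varphi\colon F\to P$ whose image is abelian, normalized by $y$, and not contained in $N$. But Fact~\ref{f:CSA} gives $\varphi(F)\leq C_P(y)\leq N$, a contradiction.
\end{proof}

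\subsection{Sums of powers of $p$}\label{ss:Higman}
By Higman's theorem \cite{Hig}, a pro-$p$ group with a fixed-point free automorphism of prime order $r\neq p$ is nilpotent of class at most $h(r)$, a number depending only on $r$ (see \cite[Sec.~2]{ShZZ} for the profinite version).

\begin{prop}\label{p:Higman}
If the prime $r$ divides $n$, then $n$ divides a sum $p^{j_1}+\dots+p^{j_k}$ with $1\leq k\leq h(r)+1$.
\end{prop}

\begin{proof}
By Zorn's lemma and compactness there is a minimal $x$-invariant subgroup $H\leq P$ with $HN=P$. By Maschke's theorem, $H/\Phi(H)\simeq P/N$. So the irreducible sections of $\gamma_k(H)/\gamma_{k+1}(H)$ occur in $(P/N)^{\otimes k}$, where the eigenvalues of $x$ have the form $\xi^{p^{j_1}+\dots+p^{j_k}}$.

If the assertion fails, then $x$ has no non-trivial fixed point in the group $H/\gamma_{h(r)+2}(H)$. By \eqref{eq:fix}, neither has $x^{n/r}$. Hence $\gamma_{h(r)+1}(H)=\gamma_{h(r)+2}(H)$, and $H$ is nilpotent. Being CA, it is abelian. Now Fact~\ref{f:CSA} gives $H\leq C_P(x)\leq N$, a contradiction.
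\end{proof}

\subsection{Proof of Theorem~\ref{t:orders}}
\begin{proof}[Proof of Theorem~\ref{t:orders}]
(a) Let $G\leq\PGL_1(D)$ be as in Theorem~\ref{t:CSA}, with $G/O_p(G)\simeq C_n$, and let $\F_q$ be the residue field of $K$. The image of the principal units of $D$ is a normal pro-$p$ subgroup of $\PGL_1(D)$ of index $\ell(q^\ell-1)/(q-1)$. By \S\ref{ss:coprime}, $p\nmid n$ and $G$ has an element of order $n$. So $\ell\nmid n$, and $n$ divides $(q^\ell-1)/(q-1)$. This number is congruent to $\ell$ modulo $q-1$, whence $\gcd(n,q-1)=1$. Thus $n$ is $p$-admissible.

Conversely, let $n\mid q^\ell-1$ and $\gcd(n,q-1)=1$. Then $\ell\nmid n$, as $q^\ell\equiv q\pmod\ell$. Take $K$ with residue field $\F_q$, and $D$ of degree $\ell$ over $K$. The unramified maximal subfield of $D$ contains a root of unity of order $n$, and its image $x$ in $\PGL_1(D)$ still has order $n$. Let $U$ be a torsion-free open normal pro-$p$ subgroup of $\PGL_1(D)$. Then $G=U\rtimes\langle x\rangle$ has no element of order $\ell$. So it is a non-abelian CSA-group by Theorem~\ref{t:CSA}, and $G/O_p(G)\simeq C_n$.

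(b) By (a), only necessity has to be proved. We know that $n$ is odd and coprime to $p(p-1)$. If $\gcd(n,p+1)>1$, then $n\mid p^f+1$ by Proposition~\ref{p:pairs}, and we take $q=p^f$ and $\ell=2$.

Let $n$ be a power of the prime $r$, and let $d>1$ be the order of $p$ modulo $r$. The order of $p$ modulo $n$ is $dr^j$ for some $j\geq0$. Take a prime $\ell\mid d$ and $q=p^{dr^j/\ell}$. Then $n\mid q^\ell-1$. Also $r\nmid q-1$, because $\ell\neq r$ implies $d\nmid dr^j/\ell$.

(c) Put $n_m=(p^m-1)/(p-1)$. Fix $m_0>1$ coprime to $p-1$ and a prime $r\mid n_{m_0}$. Let $m$ be any power of $m_0$ with $m>h(r)+1$. Then $r\mid n_m$, and $n_m$ is coprime to $p(p-1)$.

Suppose that $n_m$ divides a sum of $k\geq1$ powers of $p$. Reducing exponents modulo $m$ and carrying, we find that this sum is congruent modulo $p^m-1$ to $\sum_{i<m}a_ip^i$, where $0\leq a_i<p$ and $0<\sum a_i\leq k$. A positive multiple of $n_m$ below $p^m$ has $m$ equal non-zero digits in base $p$. So $k\geq m$, and Proposition~\ref{p:Higman} excludes $n=n_m$.
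\end{proof}

\end{document}
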